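\documentclass{article}

\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[noend,boxed,noline]{algorithm2e}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{problem}{Problem}

\def\dd{\mathinner{.\,.}}
\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Occ}{\mathit{Occ}_{\frac1z}}
\newcommand{\OOcc}{\mathit{Occ}}
\newcommand{\Count}{\mathit{Count}}
\newcommand{\Prob}{\mathit{Prob}_X}
\newcommand{\Fam}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}

\title{Indexing Weighted Sequences with a Sliding Window}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{weighted sequence} is a sequence of $n$ probability distributions on an alphabet.
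A pattern occurs at a position if the distributions starting there generate it with probability at least $\frac1z$.
Barton, Kociumaka, Liu, Pissis, and Radoszewski showed how to build, in $\Oh(nz)$ time and space for a constant-sized alphabet,
an index that decides, counts, and reports the occurrences of a pattern in optimal time.
Their main step replaces the weighted sequence by $\floor{z}$ ordinary strings, called a \emph{$z$-estimation}.
We give a simpler proof of both results.
The strings of a $z$-estimation are spelled by paths in an explicit multigraph, and these paths exist because in-degrees equal out-degrees.
Each path can be followed by arithmetic alone, so each string is computed independently of the others, in $\Oh(n)$ time and with no data structure.
We also dispense with the coloured counting and listing structures of the original index.
Our only imported tool is the textbook construction of a suffix tree through the suffix automaton.
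\end{abstract}

\section{Introduction}\label{sec:intro}
A \emph{weighted sequence} describes a text whose letters are not known for certain: each position holds a probability distribution on the alphabet.
Sequencing reads with quality scores and position weight matrices are typical examples.
Given a threshold $\frac1z$, a pattern \emph{occurs} at position $i$ if letters drawn independently from the distributions at $i,i+1,\ldots$
spell it with probability at least $\frac1z$.

The \emph{Weighted Indexing} problem asks for a data structure that, for a fixed weighted sequence and threshold, finds the occurrences of any query pattern.
Throughout, $n$ is the length of the sequence, $m$ is the length of the pattern, $\OOcc$ is the number of its occurrences, and the alphabet has constant size.

\subsection{Previous Results}
The first index with $\Oh(m+\OOcc)$-time queries, by Iliopoulos et al.~\cite{IMPPTT}, had a size bound exponential in $z$.
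Amir et al.~\cite{ACIKZ} reduced the problem to indexing an ordinary text of length $\Oh(nz^2\log z)$ with a \emph{property},
that is, with a restriction on the intervals in which occurrences may lie.
Size and construction time $\Oh(nz)$ were first obtained by Barton, Kociumaka, Pissis, and Radoszewski~\cite{BKPR},
who relied on Shibuya's algorithm for the suffix tree of a trie~\cite{Shibuya}.

The closest work to ours is the simpler proof of these bounds by Barton, Kociumaka, Liu, Pissis, and Radoszewski~\cite{BKLPR}.
They introduced \emph{$z$-estimations}: families of $\floor{z}$ strings with properties in which a pattern that has probability $x$ at some position
appears at that position exactly $\floor{xz}$ times.
They proved that such a family exists, computed it in $\Oh(nz)$ time, and indexed it with an ordinary suffix tree.
Their theorem on $z$-estimations has since been used for an array-based index~\cite{CILP}, for smaller indexes for long patterns~\cite{GLLPZ},
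and for aggregate queries~\cite{BCLPV}. We are not aware of another proof of it.

\subsection{Our Contribution}
We reprove the main theorem of~\cite{BKLPR} (Theorem~4 there) at full strength:
a deterministic $\Oh(nz)$-time construction of an $\Oh(nz)$-sized index with $\Oh(m)$-time decision and counting queries and $\Oh(m+\OOcc)$-time reporting queries.
We also reprove the existence and the $\Oh(nz)$-time construction of $z$-estimations (Theorems~1 and~2 there).
The latter comes out slightly stronger: any single member of the family can be computed in $\Oh(n)$ time and constant working space.

\subsection{Comparison of Our Techniques with the Previous Work}
In~\cite{BKLPR}, all the strings are built together, one position at a time.
Existence follows from a greedy matching between multisets of factors at consecutive positions.
To simulate that matching quickly, the algorithm maintains a trie with tokens.
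It reuses the trie for the most probable letter, copies parts of it for the other letters, serves requests for tokens, and prunes obsolete nodes.
The simulation needs its own correctness proof and an amortised analysis.

We replace the matching argument by one identity between degrees (Lemma~\ref{lem:balance}),
and the simulation by one loop that keeps a constant number of values (Algorithm~\ref{alg:walk}).
The loop makes at most $2n$ iterations, each in constant time.
We retain from~\cite{BKLPR} the notion of a $z$-estimation, the numbers $t_i$ and $r_i$ of Section~\ref{sec:exist} (the latter are called $m_i$ there),
and the use of superadditivity for extensions on either side.
Spelling strings by paths in a balanced graph goes back to de Bruijn~\cite{deBruijn};
see~\cite[Proposition~1.1]{Kapovich} for prescribed counts of factors of one fixed length.
Pairing the incoming and outgoing arcs of each vertex by their numbers is also a standard device~\cite{AV}.
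The new point is the choice of arc multiplicities, which handles all lengths at once and can be evaluated locally.

The tree in our index is an untrimmed \emph{property suffix tree}~\cite{ACIKZ,BKLPR}.
One position may be stored in it many times.
To count and report distinct positions, both~\cite{BKPR} and~\cite{BKLPR} invoke the structures of Hui~\cite{Hui} and Muthukrishnan~\cite{Muthu},
which rest on constant-time lowest common ancestor and range minimum queries. We need neither.
Like Hui, we count by subtracting repetitions, but we obtain the repetitions by running the same loop with a second rounding function.
For reporting we keep lists at most twice as long as the answer, an instance of Chazelle's filtering search~\cite{Chazelle}.

\subsection{Structure of the Paper}
Section~\ref{sec:prelim} fixes the notation.
Section~\ref{sec:exist} proves that estimations exist, and Section~\ref{sec:impl} computes them.
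Section~\ref{sec:tree} places them in a suffix tree, and Section~\ref{sec:index} answers the queries.
Section~\ref{sec:concl} contains closing remarks.

\section{Preliminaries}\label{sec:prelim}
\subsection{Strings and Properties}
Let $\Sigma$ be an ordered alphabet of constant size.
For a string $S$, we write $S[i\dd j]$ for the \emph{factor} $S[i]\cdots S[j]$, which is the empty string $\eps$ when $j<i$.
A \emph{property} of a string $S$ of length $n$ is a non-decreasing integer array $\pi[1\dd n]$ with $i-1\le\pi[i]\le n$.
We call $S[i\dd\pi[i]]$ the \emph{window} of $(S,\pi)$ at position $i$.
For a family $\Fam=(S_j,\pi_j)_{j=1}^k$ of such pairs, let
\[
  \Count_\Fam(P,i)=|\{j : P\text{ is a prefix of }S_j[i\dd\pi_j[i]]\}|.
\]

\subsection{Weighted Sequences and Weighted Indexing}
A weighted sequence $X$ of length $n\ge1$ consists of probability distributions $p_1,\ldots,p_n$ on $\Sigma$.
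We put $p_i(c)=0$ for $i\notin\{1,\ldots,n\}$.
For a string $P$ and a real number $z\ge1$, define
\[
  \Prob(P,i)=\prod_{h=1}^{|P|}p_{i+h-1}(P[h])
  \quad\text{and}\quad
  \Occ(P,X)=\{i\in\{1,\ldots,n\} : \Prob(P,i)\ge\tfrac1z\}.
\]
In particular, $\Prob(\eps,i)=1$ for all $i$.

\begin{problem}[Weighted Indexing]~\\
\textbf{Input:} A weighted sequence $X$ and a number $z\ge1$.\\
\textbf{Queries:} Given a string $P$, tell whether the set $\Occ(P,X)$ is non-empty (\emph{decision}), return its size (\emph{counting}), or list it (\emph{reporting}).
\end{problem}

\paragraph{Model of computation.}
As in~\cite{BKLPR}, we work on a word RAM with words of $\Omega(\log(nz))$ bits and with exact arithmetic on probabilities, represented by their logarithms.
The unit-cost operations on probabilities are those needed by the construction in that paper: multiplication, division, and evaluation of $\floor{xz}$.

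\section{Existence of Estimations}\label{sec:exist}
A function $f\colon[0,1]\to\{0,1,2,\ldots\}$ is \emph{superadditive} if $f(x)+f(y)\le f(x+y)$ whenever $x+y\le1$; this forces $f(0)=0$.
The main example is $f(x)=\floor{xz}$, for which the following notion is exactly the $z$-estimation of~\cite{BKLPR}.

\begin{definition}\label{def:est}
An \emph{$f$-estimation} of $X$ is a family $\Fam$ of $f(1)$ strings of length $n$ with properties such that
$\Count_\Fam(P,i)=f(\Prob(P,i))$ for all strings $P$ and all $i\in\{1,\ldots,n\}$.
\end{definition}

Fix a superadditive $f$. Let $t_i(P)=f(\Prob(P,i))$, and let
\[
  r_i(P)=t_i(P)-\sum_{c\in\Sigma}t_i(Pc)
  \qquad\text{and}\qquad
  \ell_i(P)=t_i(P)-\sum_{a\in\Sigma}t_{i-1}(aP)
\]
be the numbers of copies of $P$ that are lost on extending it to the right and to the left.
Both lie between $0$ and $t_i(P)$, because the probabilities of the one-letter extensions on a given side either add up to $\Prob(P,i)$ or are all zero.

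Imagine a window sliding over a string, in each step either gaining a letter on the right or losing one on the left.
The following graph prescribes how many times each step is to be made in the whole family.

\begin{definition}\label{def:graph}
The \emph{window graph} has a vertex $(i,P)$ for each integer $i\ge1$ and string $P$ with $i+|P|\le n+1$.
Its \emph{source} is $(1,\eps)$ and its \emph{sink} is $(n+1,\eps)$.
Every vertex $(i,P)$ other than the sink has
\begin{itemize}
  \item $r_i(P)$ parallel \emph{shift arcs} to $(i+1,P[2\dd|P|])$, and
  \item $\ell_i(Pc)$ parallel \emph{extension arcs} to $(i,Pc)$, for each $c\in\Sigma$.
\end{itemize}
\end{definition}

If $(i,Pc)$ is not a vertex, then $\ell_i(Pc)=t_i(Pc)=0$, so the graph is well defined.
The quantity $2i+|P|$ lies between $2$ and $2n+2$ and increases along every arc.
Hence the graph is acyclic, no arc enters the source, and every path has at most $2n$ arcs.

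\begin{lemma}\label{lem:balance}
The source has out-degree $f(1)$. At every vertex other than the source and the sink, the in-degree equals the out-degree.
\end{lemma}
\begin{proof}
Expanding the definitions of $r$ and $\ell$ gives
\begin{equation}\label{eq:balance}
  r_i(P)+\sum_{c}\ell_i(Pc)\;=\;t_i(P)-\sum_{a,c}t_{i-1}(aPc)\;=\;\ell_i(P)+\sum_{a}r_{i-1}(aP).
\end{equation}
The left-hand side is the out-degree of $(i,P)$. At the source, the middle expression equals $f(1)$.
At any other vertex, the right-hand side is the in-degree.
Indeed, $r_{i-1}(aP)$ shift arcs arrive from $(i-1,aP)$; this number is zero if $i=1$.
If $P\ne\eps$, the remaining incoming arcs are $\ell_i(P)$ extension arcs.
If $P=\eps$, they are the shift arcs from $(i-1,\eps)$, and there are $r_{i-1}(\eps)=f(1)-\sum_a t_{i-1}(a)=\ell_i(\eps)$ of them.
\end{proof}

At each vertex, number the incoming arcs $1,2,\ldots$ and, separately, the outgoing arcs $1,2,\ldots$\,.
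For $j=1,\ldots,f(1)$, let the \emph{$j$-th path} start with the $j$-th arc out of the source and obey the rule:
\begin{center}
\emph{after entering a vertex by its $q$-th incoming arc, leave by its $q$-th outgoing arc.}
\end{center}
By Lemma~\ref{lem:balance}, the path continues until it reaches the sink.
The same rule, applied backwards, traces any arc to the source in a unique way. Thus every arc lies on exactly one of the paths.

The $j$-th path spells a string $S_j$: an extension arc from $(i,P)$ to $(i,Pc)$ writes $c$ at position $i+|P|$.
The value $i+|P|$ never decreases along the path and grows with each extension, so no position is written twice.
Unwritten positions receive an arbitrary letter.
By induction along the path, $P=S_j[i\dd i+|P|-1]$ at each of its vertices $(i,P)$.
For each $i\in\{1,\ldots,n\}$, the path leaves exactly one vertex of the form $(i,W)$ by a shift arc, and we set $\pi_j[i]=i+|W|-1$.
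Then $\pi_j$ is a property, again because $i+|P|$ never decreases, and its window at $i$ is $W$.
Table~\ref{tab:paths} shows an example.

\begin{table}[htpb]
\centering
\begin{tabular}{c|l|c|c}
$j$ & the $j$-th path & $S_j$ & $\pi_j$\\\hline
1 & $(1,\eps)\ (1,\mathtt{A})\ (2,\eps)\ (2,\mathtt{A})\ (2,\mathtt{AB})\ (3,\mathtt{B})\ (4,\eps)$ & $\mathtt{AAB}$ & $1,3,3$\\
2 & $(1,\eps)\ (1,\mathtt{A})\ (1,\mathtt{AA})\ (1,\mathtt{AAA})\ (2,\mathtt{AA})\ (3,\mathtt{A})\ (4,\eps)$ & $\mathtt{AAA}$ & $3,3,3$\\
3 & $(1,\eps)\ (1,\mathtt{B})\ (2,\eps)\ (2,\mathtt{B})\ (3,\eps)\ (4,\eps)$ & $\mathtt{BBA}$ & $1,2,2$\\
4 & $(1,\eps)\ (1,\mathtt{B})\ (1,\mathtt{BA})\ (1,\mathtt{BAA})\ (2,\mathtt{AA})\ (3,\mathtt{A})\ (4,\eps)$ & $\mathtt{BAA}$ & $3,3,3$
\end{tabular}
\caption{The paths for $f(x)=\floor{4x}$, $\Sigma=\{\mathtt{A},\mathtt{B}\}$, and $p_1(\mathtt{A})=\frac12$, $p_2(\mathtt{A})=\frac34$, $p_3(\mathtt{A})=\frac23$.
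The letter $S_3[3]$ is arbitrary.}
\label{tab:paths}
\end{table}

Let $\Fam=(S_j,\pi_j)_{j=1}^{f(1)}$.
Since every shift arc is used once, exactly $r_i(W)$ members of $\Fam$ have the window $W$ at position $i$. Therefore
\[
  \Count_\Fam(P,i)=\sum_{Q\in\Sigma^*}r_i(PQ)=\sum_{Q\in\Sigma^*}t_i(PQ)-\sum_{Q\in\Sigma^*\setminus\{\eps\}}t_i(PQ)=t_i(P),
\]
where each sum has finitely many non-zero terms. We have proved the following.

\begin{theorem}\label{thm:exist}
For every weighted sequence $X$ and superadditive $f$, the family $\Fam$ is an $f$-estimation of $X$, however the arcs are numbered.
\end{theorem}

\section{Efficient Implementation}\label{sec:impl}
A path can be followed without building the graph.
We number the arcs at each vertex in the order in which they are counted in~\eqref{eq:balance}, with the sums taken alphabetically
and with parallel arcs ordered in the same way at both ends.
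Consider the $q$-th arc in a bundle of parallel arcs.
If it is a shift arc from $(i,aP)$ to $(i+1,P)$, its incoming number is $q+\ell_{i+1}(P)+\sum_{b<a}r_i(bP)$.
Otherwise its bundle comes first at the vertex it enters, and its incoming number is $q$.
Algorithm~\ref{alg:walk} is thus a transcription of the rule from Section~\ref{sec:exist}:
each iteration begins with the $j$-th path about to leave $(i,P)$ by outgoing arc number $q$.

\begin{algorithm}[htpb]
fill $S_j[1\dd n]$ with an arbitrary letter; $(i,P,q):=(1,\eps,j)$\;
\While{$i\le n$}{
  \eIf{$q\le r_i(P)$}{
    $\pi_j[i]:=i+|P|-1$\;
    \If{$P\ne\eps$}{
      remove the first letter, $a$, from $P$\;
      $q:=q+\ell_{i+1}(P)+\sum_{b<a}r_i(bP)$\;
    }
    $i:=i+1$\;
  }{
    $c:={}$the smallest letter with $q\le r_i(P)+\sum_{b\le c}\ell_i(Pb)$\;
    $q:=q-r_i(P)-\sum_{b<c}\ell_i(Pb)$\;
    $S_j[i+|P|]:=c$; $P:=Pc$\;
  }
}
\caption{Computing $(S_j,\pi_j)$.}
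\label{alg:walk}
\end{algorithm}

We store $P$ as its two endpoints in $S_j$, together with its probability $x$ at that place in $X$.
Appending a letter multiplies $x$ by the probability of that letter.
Removing the first letter $a$ divides $x$ by $p_i(a)$, which is non-zero because $1\le q\le r_i(P)\le f(x)$ at that moment.
Every value of $r$ or $\ell$ in the algorithm is a signed sum of $|\Sigma|+1$ numbers $f(y)$, where $y$ is $x$ multiplied by at most two letter probabilities.
So each of the at most $2n$ iterations takes constant time.

\begin{theorem}\label{thm:construct}
Let $f$ be superadditive and computable in constant time.
Given $j\in\{1,\ldots,f(1)\}$, Algorithm~\ref{alg:walk} computes the $j$-th member of a fixed $f$-estimation of $X$ in $\Oh(n)$ time,
using $\Oh(1)$ words besides the input and the output arrays.
In particular, a $z$-estimation can be computed in $\Oh(nz)$ time.
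\end{theorem}

\section{Indexing the Windows}\label{sec:tree}
The \emph{suffix tree} of a string $T$ is the compact trie of its suffixes.
Its nodes are labelled by $\eps$, by the suffixes of $T$, and by the factors that are followed in $T$ by two different letters.
The \emph{locus} of a factor $U$ is the pair $(v,|U|)$, where $v$ is the highest node whose label has $U$ as a prefix.
Deleting the last letter of $U$ changes the locus in constant time: we decrease the length, and move to the parent of $v$ if its label has the new length.
Prepending a letter is equally cheap, by the classical construction of the suffix automaton of the reverse of $T$.
The states of that automaton are the nodes of the suffix tree of $T$, and its transitions form the table $\delta$ below.

\begin{fact}[Blumer et al.~\cite{Blumer}; see also {\cite[Chapter~5]{CHL}}]\label{fact:st}
For a string $T$ over a constant-sized alphabet, one can compute in $\Oh(|T|)$ time its suffix tree and a table $\delta$ with the following property.
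If $(v,d)$ is the locus of $U$ and $aU$ is a factor of $T$, then $(\delta(v,a),d+1)$ is the locus of $aU$.
\end{fact}

\begin{lemma}\label{lem:tree}
Let $T$ be the concatenation of a family of strings with properties.
In $\Oh(|T|)$ time, one can subdivide the edges of the suffix tree of $T$ so that every window is the label of a node, and find the node of each window.
\end{lemma}
\begin{proof}
Take a member $(S,\pi)$ of length $n$, put $\pi[n+1]=n$, and start at the root, with the empty window at $n+1$.
For $i=n,\ldots,1$, the window at $i$ arises from the window at $i+1$ by prepending $S[i]$ and then deleting the last $\pi[i+1]-\pi[i]$ letters.
This gives the loci of all $n$ windows in at most $2n$ constant-time steps.
Finally, bucket sort the loci from all the members by length, and distribute them in this order to their edges.
Each edge receives a sorted list of the points at which to cut it.
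\end{proof}

\section{Weighted Index}\label{sec:index}
We use two rounding functions,
\[
  f(x)=\floor{xz}\qquad\text{and}\qquad g(x)=\max(\floor{xz}-1,\,0).
\]
The difference $f(x)-g(x)$ is $1$ if $x\ge\frac1z$ and $0$ otherwise.
The function $g$ is superadditive too: if $g(x)$ or $g(y)$ is zero, this is just monotonicity, and otherwise $g(x)+g(y)=f(x)+f(y)-2\le g(x+y)$.

Compute an $f$-estimation and a $g$-estimation of $X$ by Theorem~\ref{thm:construct}, and apply Lemma~\ref{lem:tree} to all their members together.
This takes $\Oh(nz)$ time.
For each member and each position $i$, put a \emph{mark} with value $i$ on the node of its window at $i$.
The mark is \emph{black} for the $f$-estimation and \emph{white} for the $g$-estimation.
Let $D(v)$ be the set of values of the black marks in the subtree of a node $v$.

Given a pattern $P$, we descend from the root, in $\Oh(m)$ time, to the highest node $v$ whose label has $P$ as a prefix.
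If there is no such node, then no window starts with $P$, so $\Occ(P,X)=\emptyset$.
Otherwise the marks in the subtree of $v$ are precisely those of the windows that start with $P$.
By Definition~\ref{def:est}, the value $i$ appears on $f(\Prob(P,i))$ of the black ones and on $g(\Prob(P,i))$ of the white ones.
In particular, $D(v)=\Occ(P,X)$.

\paragraph{Decision and counting.}
Sum the difference of these two numbers over all $i$, taking for $P$ the label of an arbitrary node $v$.
It follows that $|D(v)|$ is the number of black marks minus the number of white marks in the subtree of $v$.
One bottom-up pass stores this number at every node.

\paragraph{Reporting.}
A list of positions can be freed of repetitions in time linear in its length, using a Boolean array of size $n$ that is reset after each use.
It therefore suffices to give each node $v$ a list of length at most $2|D(v)|$ whose set of entries is $D(v)$.

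We traverse the tree depth-first with a stack of positions.
The stack is a linked list in which a push creates a new cell and a pop only moves the top pointer, so no cell is ever altered.
After visiting the children of $v$, we push the values of the black marks at $v$.
Suppose that the stack is now $h$ entries higher than when we entered $v$. By induction, the set of these top $h$ entries is $D(v)$.
If $h>2|D(v)|$, we \emph{clean up}: we pop them and push back one copy of each value.
We then record at $v$ the top pointer and the number of entries, $h$ or $|D(v)|$. This is the required list.

A clean-up takes $\Oh(h)$ time and space and lowers the stack by more than $h/2$.
Outside clean-ups, the stack grows by one for each of the $n\floor{z}$ black marks.
So the values $h$ over all clean-ups add up to at most $2nz$, and the traversal takes $\Oh(nz)$ time and space.
This completes the proof of the main theorem.

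\begin{theorem}\label{thm:main}
Given a weighted sequence $X$ of length $n$ over a constant-sized alphabet and a number $z\ge1$,
an index of size $\Oh(nz)$ can be built deterministically in $\Oh(nz)$ time.
For a pattern $P$ of length $m$, it takes $\Oh(m)$ time per decision or counting query and $\Oh(m+|\Occ(P,X)|)$ time per reporting query.
\end{theorem}

\section{Conclusions}\label{sec:concl}
Both the existence of $z$-estimations and their fast construction follow from identity~\eqref{eq:balance}.
The approximate and generalised indexes of~\cite{BKLPR} use a $z$-estimation only through its definition,
so Algorithm~\ref{alg:walk} can supply it there as well.

We have kept to constant-sized alphabets, as does the main theorem of~\cite{BKLPR}.
An iteration of our loop evaluates $f$ at $\Oh(|\Sigma|^2)$ points,
so our proof does not give the $\Oh(nz)$ bound for integer alphabets that is announced in the conclusions of that paper.

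\end{document}
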